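\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title{Existence of neighbor balanced and exact optimal\\ circular designs for the interference model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Circular designs balanced for neighbors at several distances are the standard exact designs for the interference model, but for complete blocks they have been available only for special numbers of treatments. We prove that, for any fixed range of distances and all sufficiently large numbers $t$ of treatments, the obvious necessary conditions suffice for their existence. This holds for blocks of size $t-1$, for complete blocks and for every block size divisible by $t$, in the last case with or without self-neighbors. As a consequence, we determine for large $t$ all block sizes and numbers of blocks for which an exact design loses no information to the block and neighbor effects. Such a design is universally optimal among all designs, and it is E-optimal under the proportional interference model. For distances one and two, a separate construction gives a single circular block containing every ordered pair once at each distance, for every $t\ge5$. This proves the conjecture of Aldred, Bailey, McKay and Wanless on Eulerian quasigroups.
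\end{abstract}

\noindent\emph{AMS subject classifications.} Primary 62K05; secondary 62K10, 05B30.\\
\emph{Key words.} Circular design, Eulerian quasigroup, exact design, interference model, neighbor balance, universal optimality.

\section{Introduction}

The plots of a field trial are seldom isolated from each other. A tall variety shades the plots next to it, and a spray drifts. Consider $t$ treatments in $n$ blocks of size $k$, and let $d(i,j)$ be the treatment that design $d$ puts on plot $j$ of block $i$. When a treatment reaches $h$ plots in either direction, the interference model reads
\begin{equation}\label{model}
y_{dij}=\mu+\beta_i+\sum_{r=-h}^{h}\tau^{(r)}_{d(i,j+r)}+\varepsilon_{ij}.
\end{equation}
Here $\mu$ is the mean, $\beta_i$ is a block effect, $\tau^{(0)}$ is the vector of direct effects and the other $\tau^{(r)}$ are vectors of neighbor effects. The errors have mean zero and covariance matrix $I_n\otimes\Sigma$. All designs are circular, so that $j+r$ is read modulo $k$. Most of the literature takes $h=1$. The proportional model of Li, Zheng and Ai (2015) is the case $h=1$, $\tau^{(-1)}=\lambda_1\tau^{(0)}$, $\tau^{(1)}=\lambda_2\tau^{(0)}$.

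Approximate design theory for such models is well developed. See Kushner (1997), Kunert and Martin (2000), Li, Zheng and Ai (2015), Zheng, Ai and Li (2017) and Kong, Zhang and Zheng (2022). Much less is known about exact designs. A measure is usually turned into a design either by integer programming or through an orthogonal array of type I, which takes a multiple of $t(t-1)$ blocks. Li, Zheng and Ai (2015) singled out exact designs for any number of blocks as the final aim of the theory, and proposed the construction of exact pseudo symmetric designs as a way toward it.

The exact designs of greatest interest are balanced for neighbors at distances $1,\ldots,2h$. Aza\"{\i}s, Bailey and Monod (1993) catalogued designs with $t-1$ blocks of size $t$ and with $t$ blocks of size $t-1$. Druilhet (1999), Bailey and Druilhet (2004) and Ai, Ge and Chan (2007) proved that neighbor balanced designs are universally optimal in various classes without self-neighbors, provided they exist. For complete blocks and distance one, existence was settled by Tillson (1980). For larger distances, where the designs are the circular Tuscan arrays of Golomb and Taylor (1985), the general constructions need primes or prime powers. The asymptotic theory of Wilson (1975) and Lamken and Wilson (2000) keeps $k$ fixed and does not apply. Aldred, Bailey, McKay and Wanless (2014) studied a single long block balanced at distances one and two. They solved the problem without self-neighbors. With self-neighbors, the design is equivalent to an Eulerian quasigroup of order $t$. They constructed these for $5\le t\le1000$ and for certain products of orders, and conjectured that they exist for all $t\ge5$.

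In this paper, we settle these existence questions for every fixed range of distances and all large $t$ (Theorem~\ref{thm1}). In particular, the two series with $k=t$ and $k=t-1$ exist for all large $t$. Moreover, a design under which all effects in (\ref{model}) are estimated with full efficiency exists if and only if $t\mid k$, $k\ge2t$ and $t^2\mid nk$. We also prove the conjecture of Aldred et al.\ (2014) for every order (Theorem~\ref{thm2}). To our knowledge, neither the conjecture nor the existence of the two series at distance two was known for all large $t$.

The proofs start from balanced families of short cycles and join the cycles without disturbing the balance. Joining short cycles is also the strategy of Glock et al.\ (2021) and Keevash and Staden (2022) for the Oberwolfach problem, where only distance one matters. The difficulty here is that each junction changes pairs at every distance. We cancel these changes by using configurations of lines in a finite affine space. Truncated affine spaces were combined with Wilson's theorem, for another purpose, by Dukes and Ling (2014).

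Section~\ref{sec2} relates balance to optimality, and Section~\ref{sec3} constructs the families of short cycles. Section~\ref{sec4} proves the existence theorem for arbitrary distances. Section~\ref{sec5}, which can be read independently of the previous two, proves the conjecture. Examples are given in Section~\ref{sec6}, and Section~\ref{sec7} discusses what remains open.

\section{Balanced designs and their optimality}\label{sec2}

A \emph{cycle} is a circular sequence of plots, each carrying a symbol. For a family of cycles, let $S_r$ be the matrix whose $(x,y)$ entry counts the plots that carry $x$ and whose $r$th successor carries $y$. Write $J$ for a square matrix of ones. The family is \emph{$D$-balanced} with index $\nu$ if $S_r=\nu(J-I)$ for $1\le r\le D$. It is \emph{strongly $D$-balanced} with index $\nu$ if $S_r=\nu J$ for $1\le r\le D$. A design in $\Omega_{n,k,t}$ is a family of $n$ cycles of length $k$ on $t$ symbols. It is \emph{uniform} if every treatment occurs $k/t$ times in every block.

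Suppose that $\Sigma$ is of type-H, that is, $\Sigma=I_k+\eta1_k'+1_k\eta'$ for a vector $\eta$, and put $B_t=I_t-J/t$. Let $G_r$ be the design matrix of $\tau^{(r)}$, and let $N_d$ be the treatment-block incidence matrix. After the block effects are eliminated, the joint information matrix has the blocks
\begin{equation}\label{blocks}
C_{drr'}=G_r'(I_n\otimes B_k)G_{r'}=S_{r'-r}-k^{-1}N_dN_d',
\end{equation}
where $S_{-r}=S_r'$ and $S_0$ is the diagonal matrix of replications. The information matrix $C_d^{(r)}$ for $\tau^{(r)}$ is the corresponding Schur complement. Universal optimality is meant in the sense of Kiefer (1975). Under the proportional model, a design is $\E_g$-optimal if it maximizes the expected value of the second smallest eigenvalue of the information matrix, under an exchangeable prior $g$ for $\tau^{(0)}$.

\begin{proposition}\label{prop1}
Let $\Sigma$ be of type-H and $t>2h+1$.
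\begin{itemize}
\item[(i)] We have $C_d^{(r)}=(nk/t)B_t$ for all $r$ if and only if $d$ is uniform and strongly $2h$-balanced. Such a design is universally optimal in $\Omega_{n,k,t}$ for each $\tau^{(r)}$. If $h=1$, it is also $\E_g$-optimal for the direct effect under the proportional model, for all $\lambda_1,\lambda_2$ and $g$.
\item[(ii)] If $k=t$ and $d$ is uniform and $2h$-balanced, then for each $\tau^{(r)}$ its A-, D-, E- and T-efficiencies in $\Omega_{n,t,t}$ are at least $1-2h/\{(t-1)(t-2h)\}$.
\end{itemize}
\end{proposition}

\begin{proof}
For every design, $C_d^{(r)}\le C_{drr}$, with equality if and only if $C_{drr'}=0$ for all $r'\ne r$. Also $\tr C_{drr}\le nk(1-1/t)$, with equality if and only if $d$ is uniform. For a uniform design $k^{-1}N_dN_d'=(nk/t^2)J$, so the equivalence in (i) follows from (\ref{blocks}). A completely symmetric information matrix of maximal trace is universally optimal [Kiefer (1975)].

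By Propositions 1 and 2 of Li, Zheng and Ai (2015), the $\E_g$-criterion of any design is at most $nq^*_\xi/(t-1)$ for some symmetric measure $\xi$. Here $q^*_\xi$ is a Schur complement bounded by the mean trace per block of $C_{d00}$, so $q^*_\xi\le k(1-1/t)$. The criterion is therefore at most $nk/t$. By their Proposition 2, a design as in (i) attains this value.

In (ii), $C_{drr}=nB_t$ and $C_{drr'}=-nB_t/(t-1)$ for $r\ne r'$. Hence $C_d^{(r)}=n[1-2h/\{(t-1)(t-2h)\}]B_t$. By the trace bound, no design has a larger criterion value than $nB_t$.
\end{proof}

\section{Balanced families of short cycles}\label{sec3}

Fix $D$ and an integer $K>2D$. In this section every family has index one, is divided into \emph{classes}, and has the property that each of its cycles contains $K$ consecutive plots with distinct symbols. We need three kinds of family on a set $X$ of $v$ points.
\begin{itemize}
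\item A \emph{frame} is $D$-balanced and has one class for each $x\in X$. This class avoids $x$ and contains every other point once.
\item A \emph{resolution} is $D$-balanced and has $v-1$ classes, each containing every point once.
\item A \emph{strong resolution} is strongly $D$-balanced. Each class either contains every point once, or contains every point twice and has at least two cycles. There are at most $v/20$ of the latter, \emph{double}, classes.
\end{itemize}
A strong resolution has $v$ classes if the double ones are counted twice.

We use two results of Wilson. A pairwise balanced design (PBD) is a set with a collection of subsets, here called \emph{lines}, such that any two points lie on exactly one line.
\begin{itemize}
\item[(W1)] [Wilson (1975)] Let $\K$ be a set of integers with $\gcd\{\kappa-1:\kappa\in\K\}=1$ and $\gcd\{\kappa(\kappa-1):\kappa\in\K\}=2$. Then PBDs with line sizes in $\K$ exist on $v$ points for all large $v$.
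\item[(W2)] [Wilson (1972)] Given $f$ and $q$, let $p\equiv1\pmod f$ be a large prime and let $H$ be the subgroup of index $f$ in $\F_p^*$. If a coset of $H$ is prescribed for each pair $1\le i<j\le q$, then there are $c_1,\ldots,c_q\in\F_p$ with every $c_j-c_i$ in its prescribed coset.
\end{itemize}
The hypothesis of (W1) holds if $\K$ contains all large primes and an even number. It also holds if, for every $m$, the set $\K$ contains a number congruent to $2$ modulo $m$.

\begin{lemma}\label{lem1}
For all sufficiently large $v$, frames, resolutions and strong resolutions exist on $v$ points. In a frame, the parity of the number of cycles in each class can be prescribed arbitrarily.
\end{lemma}

\begin{proof}
\emph{Frames.} Let $\kappa>K$ be a prime power and $\zeta$ a primitive element of $\F_\kappa$. The cycles $(x+\zeta^i)_i$, $x\in\F_\kappa$, form a frame, because the difference $\zeta^i(\zeta^r-1)$ at distance $r$ determines $i$. Frames on the lines of a PBD combine into a frame on its point set, by uniting the classes that belong to the same point. By (W1), frames exist for all $v\ge v_1$, say.

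Call an order \emph{flexible} if all choices of parities are attainable. For a prime $\kappa>2K$, the cycles $(x+\zeta^{2i})_i$ and $(x+\zeta^{2i+1})_i$ give a second frame, with two cycles in each class. On the affine plane of order $\kappa$ we can therefore reverse the parities along any set of lines. Reversing them along the $\kappa+1$ lines through $x$, and then along a parallel class, changes the parity at $x$ alone. So $\kappa^2$ is flexible.

If all lines of a PBD carry frames and every point lies on a line of flexible order, then the order of the PBD is flexible. Restricting the affine plane of order $\kappa^2$ to $\kappa'$ parallel lines shows that $\kappa'\kappa^2$ is flexible for $v_1\le\kappa'\le\kappa^2$. For every $m$, one of these numbers is congruent to $2$ modulo $m$. By (W1), all large orders are flexible.

\emph{Resolutions.} For a prime $p>K$, the cycles $(iz)_{i\in\F_p}$, $z\ne0$, form a resolution. We also need one of even order. Take an even $q\ge\max(v_1,K)$, put $f=(q-2)!$, and take $p$ and $H$ as in (W2). The point set is $\{1,\ldots,q\}\times\F_p$.

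For $j\ne j'$ and $r\le D$, exactly $f$ of the cyclic orders of $\{1,\ldots,q\}$ have $j'$ as the $r$th successor of $j$. Assign the $f$ cosets of $H$ to these orders bijectively. Since $q>2D$, a given cyclic order receives at most one coset for each unordered pair. By (W2), we can choose for each order elements $c_1,\ldots,c_q$ with every $c_{j'}-c_j$ in its assigned coset. For each order and each $z\in H$, take as a class the $p$ cycles $((j,a+c_jz))_j$, $a\in\F_p$, with $j$ running in that order. At each distance, these classes cover exactly once the pairs that differ in both coordinates.

Next put a frame on each row $\{1,\ldots,q\}\times\{a\}$ and a resolution on each column $\{j\}\times\F_p$. For each $j$, the row classes that avoid column $j$, together with one cycle from that column, form a class. The other $p-2$ cycles of each column form $p-2$ more classes. This is a resolution of order $qp$.

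By (W1), for large $v$ there is a PBD all of whose line sizes admit both frames and resolutions. Choose a point $\infty$. Put resolutions on the lines through $\infty$, labeling their classes by the other points of the line, and put frames on all other lines. Uniting the classes that belong to each $x\ne\infty$ gives a resolution.

\emph{Strong resolutions.} Take primes $q\ge\max(v_1,K,20)$ and $p\equiv-1\pmod{8\cdot q!}$, and let $Q$ be the set of nonzero squares in $\F_p$. By quadratic reciprocity, $1,\ldots,q\in Q$ and $-1\notin Q$. For each $a\in\F_p$, form a class on $\{1,\ldots,q\}\times\F_p$ from the cycles
\begin{gather*}
((j,a+i^2))_{i\in\F_p}\quad(1\le j\le q),\qquad ((j,a))_{j=1}^q,\\
((j,a-jz))_{j=1}^q\quad\mbox{and}\quad((j,a-(q+1-j)z))_{j=1}^q\quad(z\in Q).
\end{gather*}
In each column, the first kind of cycle covers $a$ once and $a+Q$ twice, while the others cover $a$ once and $a-Q$ twice. So this is a double class.

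At distance $r$, the first kind has the differences $2ri+r^2$, which run through $\F_p$. As $a$ varies, it thus covers every pair within a column once, including equal points. The other kinds join columns $j$ and $j'\equiv j+r\pmod q$ with the differences $0$ and $\pm(j'-j)z$, which again run through $\F_p$.

For $2\le\delta\le q-1$ and $z\in\F_p$, add the class of cycles $((j,a+jz))_j$, $a\in\F_p$, in which $j$ advances in steps of $\delta$ modulo $q$. These cover all remaining pairs once. We have obtained a strong resolution of order $qp$.

If $q\equiv-1\pmod m$ and $q>m$, then $qp+1\equiv2\pmod m$. By (W1), for large $v$ there is a PBD on $v+1$ points with line sizes of the form $qp+1$. Delete a point. Put strong resolutions on the shortened lines, labeling each double class by two points of the line and each other class by one, and put frames on the other lines. Adding to each class the frame classes of its labels gives a strong resolution on $v$ points.
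\end{proof}

\section{Exact designs for arbitrary distances}\label{sec4}

We shall place the treatments in an affine space, put a family from Lemma~\ref{lem1} on every line, and then join the cycles that are meant to form one block. Fix $D$ and put
\[
M=4D,\qquad b=2^{D(D+1)+1},\qquad e=4bM,\qquad K=40DR,
\]
where the integer $R\ge2$ will be chosen later and depends only on $D$. Let $u$ be a large integer, which will be $t$ or $t-1$. Let $s$ be the least power of $2$ with $s^e\ge u$, and put
\[
F=\F_s,\qquad A=F^e,\qquad\rho=u/s^e\in(2^{-e},1],\qquad\Delta=s^{e-(M-1)(b-1)}\ge s^{3bM+11}.
\]

A \emph{tuple} $\omega=(x;y_1,\ldots,y_M)$ consists of $M+1$ distinct collinear points of $A$, and $x$ is its \emph{center}. Write $y_i=x+z_iw$ with $w=y_1-x$, and call $z=(z_1,\ldots,z_M)$ the \emph{pattern} of $\omega$. A pair of indices $(i,j)$ is \emph{crossing} if $j-i\le D$ and either $i\le D<j$ or $i\le3D<j$. There are $D(D+1)$ crossing pairs. Since $F$ has characteristic $2$, we can fix for each pattern an additive subgroup $\Gamma_z\subset F^2$ of order $b$ that contains $(0,1)$ and
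\[
g_{ij}=\Bigl(\frac{z_iz_j}{z_i+z_j},\frac{z_j}{z_i+z_j}\Bigr)\qquad\mbox{for all crossing }(i,j).
\]
For $\gamma\in A\setminus Fw$, let $\T(\omega,\gamma)$ be the set of tuples $\omega_{\alpha,\beta}$, $(\alpha,\beta)\in\Gamma_z$, where $\omega_{\alpha,\beta}$ has center $x+\alpha\gamma$ and points $y_i+(\alpha+z_i\beta)\gamma$. The \emph{mate} of $\omega_{\alpha,\beta}$ is $\bar\omega_{\alpha,\beta}=\omega_{\alpha,\beta+1}$, which has the same center.

\begin{lemma}\label{lem2}
The members of $\T(\omega,\gamma)$ lie on $b$ different lines of one plane, and those of their points that lie on the line of $\omega$ belong to $\omega$. Every member $\omega'$ satisfies $\T(\omega',\gamma)=\T(\omega,\gamma)$. For every crossing $(i,j)$, the pairs $(y_i(\omega'),y_j(\bar\omega'))$, as $\omega'$ runs through the members, are a rearrangement of the pairs $(y_i(\omega'),y_j(\omega'))$.
\end{lemma}

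\begin{proof}
The tuple $\omega_{\alpha,\beta}$ lies on the line $\{x+aw+(\alpha+a\beta)\gamma:a\in F\}$. It has pattern $z$, and $\Gamma_z$ is a group. This gives the first two statements. Adding $g_{ij}$ to $(\alpha,\beta)$ leaves $y_i$ unchanged and adds $z_j\gamma$ to $y_j$. Passing to the mate has the same effect on $y_j$, which proves the last statement.
\end{proof}

A \emph{window} of a cycle is a run of $2D$ consecutive plots. A \emph{slot} is an ordered pair of windows of one cycle together with a center, such that the center and the $4D$ symbols form a tuple. In a family of index one the tuple determines the slot, and we identify the two. The windows that we select in a cycle will always be pairwise disjoint. In a \emph{short} slot, the second window follows immediately after the first. The \emph{long} slots $(W_1,W_1'),\ldots,(W_j,W_j')$ of a cycle are always arranged in the circular order
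\begin{equation}\label{order}
W_1,\ldots,W_j,W_1',\ldots,W_j'.
\end{equation}

For each large $v$, fix a frame on $v$ points. In each cycle of length $L$ in the class of $x$, select $\lfloor L/(10D)\rfloor\ge R$ long slots and equally many short slots, all with center $x$, and one further \emph{spare} window. The number of slots of either kind in the frame lies between $v(v-1)/(20D)$ and $v^2$, whatever the value of $R$.

Suppose that $V\subset A$ and that a copy of such a frame is placed on $\ell\cap V$ for every line $\ell$. Call $(\omega,\gamma)$ \emph{good} if the mate of $\omega$ is a long slot and the $b-2$ members of $\T(\omega,\gamma)$ other than $\omega$ and its mate are short slots.

\begin{lemma}\label{lem3}
There are constants $a_0,a_1>0$, depending on $D$ but not on $R$, with the following property. For large $u$, there is a set $V\subset A$ of size $u$, meeting every line in at least $\rho s/2$ points, and a placement of the frames such that:
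\begin{itemize}
\item[(i)] for each tuple $\omega$ in $V$, there are at most $a_1\Delta$ vectors $\gamma$ for which all other members of $\T(\omega,\gamma)$ are slots;
\item[(ii)] for each tuple $\omega$ in $V$, there are at least $a_0\Delta$ vectors $\gamma$ for which $(\omega,\gamma)$ is good;
\item[(iii)] for any two tuples $\omega,\omega'$ in $V$ with the same center and on different lines, at least $s^{bM}$ cycles contain both the mate of $\omega$ in some good $(\omega,\gamma)$ and the mate of $\omega'$ in some good $(\omega',\gamma')$.
\end{itemize}
\end{lemma}

\begin{proof}
Put each point of $A$ into $V$ independently with probability $\rho$. Independently, give each line a uniformly random ordering of its points. Call a line \emph{large} if it has $v\ge\rho s/2$ points in $V$. On a large line, place the fixed frame of order $v$ according to the induced ordering. Below, $a,a'$ denote positive constants depending only on $D$, whose values may change.

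Given $V$, a tuple in $V$ on a large line is a long slot with probability between $as^{1-M}$ and $a's^{1-M}$, and the same holds for short slots. These events are independent for different lines.

Fix $\omega$ on a line $\ell$, and condition on $V\cap\ell$, assumed to contain $\omega$. For fixed $\gamma$, the event in (i) has probability at most $a's^{(1-M)(b-1)}$. By Lemma~\ref{lem2}, all points of the members lie in $V$ with probability at least $\rho^{b(M+1)}$. Given this, the other $b-1$ lines are large with probability tending to one. So $(\omega,\gamma)$ is good with probability at least $as^{(1-M)(b-1)}$. Both counts therefore have means between $a\Delta$ and $a'\Delta$.

Group the vectors $\gamma$ by the plane through $\ell$ that they determine. There are fewer than $s^e$ planes, each contributes at most $s^2$, and their contributions are independent. By Hoeffding's inequality, for suitable $a_0$ and $a_1$, properties (i) and (ii) fail for $\omega$ with probability at most $4\exp(-a\Delta^2s^{-e-4})\le\exp(-s)$.

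For (iii), let $x$ be the common center and $\Pi$ the plane spanned by the lines $\ell,\ell'$ of $\omega,\omega'$. Condition on $V\cap\Pi$. In each of the at least $s^{e-3}$ three-dimensional flats containing $\Pi$, choose a line $\ell''\not\subset\Pi$ through $x$. By varying $\gamma'$ we can scale the mate of $\omega'$ freely about $x$. Hence, as $s>M^2+1$, we can choose $\gamma,\gamma'$ so that both mates lie on $\ell''$ and share only $x$.

The planes spanned by $\ell,\ell''$ and by $\ell',\ell''$ meet only in $\ell''$, so the other $2(b-2)$ members lie on different lines, none of them in $\Pi$. With probability at least $a$, all their points and those of the mates are in $V$, and these lines and $\ell''$ are large. The two mates are then long slots of one cycle with probability at least $s^{-2M-1}$. So a flat supplies a cycle as in (iii) with probability at least $as^{-2bM}$. The flats are independent and supply different cycles, and the expected number is at least $as^{2bM-3}$. By Chernoff's bound, (iii) fails for $\omega,\omega'$ with probability at most $\exp(-s)$.

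A given line fails to be large with probability at most $\exp(-as)$. The number of lines and of pairs of tuples is polynomial in $s$. Finally, $u$ is a mode of $|V|$, so $|V|=u$ with probability at least $1/(s^e+1)$. Thus all requirements hold together with positive probability.
\end{proof}

Fix $V$ and the frames as in Lemma~\ref{lem3}. A few lines will have to be treated separately.

\begin{lemma}\label{lem4}
There are an ordering $x_1,\ldots,x_u$ of $V$ and a set $\E$ of lines such that:
\begin{itemize}
\item[(i)] $\E$ contains two partitions $\E_1,\E_2$ of $A$ into lines, with no line in common;
\item[(ii)] the points of $V$ on each line of $\E_1$ are consecutive in the ordering, and every line $x_ix_{i+1}$ belongs to $\E$;
\item[(iii)] every line of $A$ is coplanar with at most $s^4$ other lines of $\E$.
\end{itemize}
\end{lemma}

\begin{proof}
Identify $A$ with $F\times F'$, where $F'=\F_{s^{e-1}}$, and take $\theta\in F'\setminus F$. For $\eta\in\{0,1\}$, the lines $\{(a,w+a(\theta w+\eta)):a\in F\}$, $w\in F'$, partition $A$ and have distinct directions. These are $\E_1$ and $\E_2$.

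Order the points of $V$ within each line of $\E_1$ arbitrarily, and then order the $m=s^{e-1}$ lines uniformly at random. Complete $\E$ by the lines joining the last point of each line to the first point of the next.

Let $z$ be a point or a direction. Given the first $i$ lines, with last point $y\ne z$, the next joining line is incident with $z$ only if the next line of $\E_1$ meets the line through $y$ and $z$. This has probability at most $s/(m-i)$. The number $X$ of such $i$ therefore satisfies $\mathbb E\exp(X)\le\exp\{2s(1+\log m)\}$. With positive probability, $X\le s^2$ for all $z$. Then each $z$ is incident with at most $s^2+3$ lines of $\E$. Since coplanar lines share a point or a direction, (iii) follows.
\end{proof}

The next lemma is a form of the theorem of Aharoni and Berger (2006) on matroids and independent sets. We include a proof, which follows the alternating tree method of Haxell (1995).

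\begin{lemma}\label{lem5}
Let $G$ be a finite multigraph whose components are $\Lambda$-edge-connected. Suppose that a symmetric relation of conflict is given on its edges, each edge being in conflict with at most $\delta$ others. If $\Lambda\ge4(\delta+1)$, then spanning trees of the components can be chosen so that no two of the chosen edges are in conflict.
\end{lemma}

\begin{proof}
Suppose not, and consider the conflict-free forests $I$ with the most edges. A forest \emph{spans} an edge if it connects the ends of that edge. For a sequence of edges $f_1,\ldots,f_j$, let $Y_i$ be the set of edges of $I$ in conflict with $f_i$, and put $Y_{<i}=Y_1\cup\cdots\cup Y_{i-1}$. Call the sequence a \emph{chain} if, for each $i$, the edge $f_i$ is not spanned by $I\setminus Y_{<i}$, and is neither equal to nor in conflict with any edge of $\{f_1,\ldots,f_{i-1}\}\cup Y_{<i}$. The $Y_i$ are then disjoint. Choose $I$ and a chain, possibly empty, that minimize $(|Y_1|,\ldots,|Y_j|,\infty)$ lexicographically.

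Suppose that no $Y_i$ is empty, so that $y=\sum|Y_i|\ge j$. The forest $I\setminus\bigcup Y_i$ has at least $y+1$ more components than $G$. It therefore fails to span at least $\Lambda(y+1)/2>(\delta+1)(j+y)$ edges. One of these extends the chain, contrary to minimality.

Thus some $Y_l$ is empty. By the maximality of $I$, the edge $f_l$ closes a circuit with $I$, and this circuit meets $Y_{<l}$. Let $i$ be least such that it meets $Y_i$. Replace an edge of $Y_i$ on the circuit by $f_l$, obtaining a conflict-free forest $I'$ of the same size. For $i'\le i$ the circuit avoids $Y_{<i'}$, so $I'\setminus Y_{<i'}$ and $I\setminus Y_{<i'}$ have the same components. Moreover, $f_l$ is in conflict with none of $f_1,\ldots,f_i$. Hence $f_1,\ldots,f_i$ is a chain for $I'$ with the same $Y_1,\ldots,Y_{i-1}$ and a smaller $Y_i$. This is a contradiction.
\end{proof}

Call the lines in $\E$ \emph{exceptional} and the others \emph{ordinary}. For each $x\in V$, fix the spare window of one cycle in the class of $x$ on an ordinary line, and let $w_x$ be its sequence of symbols. An \emph{interval} is a set of consecutive points in the ordering of Lemma~\ref{lem4}.

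\begin{proposition}\label{prop2}
For a suitable $R$ and all large $u$, the following families of index one exist.
\begin{itemize}
\item[(i)] For any partition of $V$ into intervals $P$, a $D$-balanced family on $V\cup\{\infty\}$ consisting of one cycle $Z_P$ for each $P$, which contains every symbol $|P|$ times.
\item[(ii)] For any partition of $V$ into intervals $P$ with at most two singletons, a strongly $D$-balanced family on $V$ consisting of one cycle $Z_P$ for each $P$, which contains every symbol $|P|$ times and contains $w_x$ as a run for each $x\in P$.
\item[(iii)] A $D$-balanced family on $V$ consisting of one cycle for each $x\in V$, which avoids $x$ and contains every other symbol once.
\end{itemize}
\end{proposition}

\begin{proof}
In case (iii), partition $V$ into singletons.

\emph{Step 1. The initial family.} Every cycle will have a \emph{label} in $V$. In a frame, the label is the point to whose class the cycle belongs. Keep the frames on all lines outside $\E_1\cup\E_2$. On each $\ell\in\E_1$, proceed as follows.
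\begin{itemize}
\item In case (i), use a resolution on $(\ell\cap V)\cup\{\infty\}$, with its classes labeled bijectively by $\ell\cap V$.
\item In case (ii), use a strong resolution on $\ell\cap V$. The $v$ points of $\ell\cap V$ are consecutive, so they include at least $(v-4)/3\ge v/20$ disjoint pairs that each lie in one interval. Give each double class such a pair of labels, each label going to at least one of its cycles. Label the other classes bijectively by the remaining points.
\item In case (iii), keep the frame.
\end{itemize}
On the lines of $\E_2$, use frames with parities chosen so that, for each $P$, the total number of cycles with label in $P$ is odd. Lemma~\ref{lem1} allows all these choices.

Any two points lie on one line, so the resulting family has the required balance. The cycles with label in $P$ together contain exactly the symbols required of $Z_P$. It remains to join them. Note that a label belongs to at most $s$ cycles on a line, and to at most $s^e$ cycles in all.

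Discard the old slots on exceptional lines. Give each cycle on an exceptional line $R$ long slots centered at its label. Whenever $x_i$ and $x_{i+1}$ lie in the same interval, give one cycle with label $x_{i+1}$ on the line $x_ix_{i+1}$ a further $R$ long slots, centered at $x_i$. There is room for these, arranged as in (\ref{order}). Indeed, a run of $K$ distinct symbols contains a run of $8DR$ that avoids both centers and $\infty$.

\emph{Step 2. Choice of the junctions.} A \emph{switch} is a good pair $(\omega,\gamma)$ in which $\omega$ is a long slot and all other members lie on ordinary lines. Let $G$ be the multigraph whose vertices are the cycles and whose edges are the switches, a switch joining the cycle of $\omega$ to the cycle of its mate. Mates have the same center, so any two mates in a switch lie in cycles whose labels are in the same interval. Two switches are in conflict if they share a slot.

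By Lemma~\ref{lem4}(iii), at most $s^4$ planes through a given line contain an exceptional line other than that line. Each plane accounts for at most $s^2$ vectors $\gamma$, and for at most $s^2$ of the cycles counted in Lemma~\ref{lem3}(iii). Lemma~\ref{lem3} thus gives the following for large $s$.
\begin{itemize}
\item[(a)] Every long slot $\omega$ gives at least $a_0\Delta-s^6\ge a_0\Delta/2$ switches $(\omega,\gamma)$.
\item[(b)] Two cycles with label $x$ on different lines have at least $s^{bM}-2s^6\ge s^{bM}/2$ common neighbors with label $x$ in $G$.
\item[(c)] Every slot $\omega'$ is a member of at most $2ba_1\Delta$ switches.
\end{itemize}
For (c), note that such a switch $(\omega,\gamma)$ is determined by $\gamma$ and the choice of $\omega\in\T(\omega',\gamma)$. Either $\gamma$ is counted in Lemma~\ref{lem3}(i) for $\omega'$, or $\omega\ne\omega'$ lies on an exceptional line. So there are at most $b(a_1\Delta+s^6)$ possibilities. By (c), a switch is in conflict with at most $\delta=2b^2a_1\Delta$ others.

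We claim that the cycles with label in $P$ induce a $\Lambda$-edge-connected graph, where $\Lambda=a_0R\Delta/4$. First split the cycles with one label $x$ into nonempty sets $X,Y$ with $|X|\le|Y|$.

Suppose that $|X|\le a_0\Delta/(4s)$. Take a cycle in $X$ and $R$ of its long slots with center $x$. By (a), they give at least $2\Lambda$ switches. For each slot, at most $s$ vectors $\gamma$ put the mate on a given line. So at most $Rs|X|\le\Lambda$ of the switches end in $X$, and at least $\Lambda$ end in $Y$.

Suppose next that $|X|>a_0\Delta/(4s)$. At least $|X||Y|/2$ pairs in $X\times Y$ lie on different lines. By (b), there are at least $|X||Y|s^{bM}/4$ three-vertex paths from $X$ to $Y$, counted by their vertices. Each contains an adjacent pair in $X\times Y$, and such a pair lies on at most $2s^e$ of the paths. The number of edges between $X$ and $Y$ is thus at least
\[
|X||Y|s^{-3bM}/8\ge a_0^2\Delta^2s^{-3bM-2}/128\ge a_0^2s^9\Delta/128\ge\Lambda.
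\]

Finally, a cut that splits no label must separate two consecutive labels in $P$. By (a), the further slots of Step 1 give at least $2\Lambda$ edges across it. This proves the claim.

Now fix $R\ge40b^2a_1/a_0$, which is legitimate because $a_0$ and $a_1$ do not depend on $R$. Then $\Lambda\ge4(\delta+1)$. By Lemma~\ref{lem5}, there is a set of switches, no two sharing a slot, that forms a spanning tree on the cycles with label in $P$, for every $P$.

\emph{Step 3. Joining the cycles.} For each chosen switch, cut both windows of each member in the middle. For each pair of mates, exchange the successors of the plots just before the cuts in their first windows, and do the same in their second windows. Plots keep their symbols, and only plots belonging to the same $P$ become linked. The spare windows stay intact.

The windows are disjoint, so consecutive cuts are at least $2D$ plots apart, both before and after the exchange. A pair of plots at distance at most $D$ therefore straddles at most one cut. Pairs that straddle no cut are unchanged. Pairs that straddle a cut correspond to crossing pairs $(i,j)$, at distance $j-i$, and by Lemma~\ref{lem2} their symbols are only rearranged within each switch. Thus $S_1,\ldots,S_D$ are unchanged.

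For two short mates, the operation just swaps the two stretches of $2D$ plots between their cuts. This affects neither the number of cycles nor the arrangement of the long slots, so we may ignore it.

Let $m$ be the number of cycles with label in $P$. Number the $m-1$ edges of their tree so that, on every cycle, the long slots in use have increasing numbers in the order (\ref{order}). This is possible by induction, removing a leaf. Let $\pi$ be the permutation of the cycles obtained by applying the transpositions given by the edges, in this order. Since the edges form a tree, $\pi$ is an $m$-cycle [D\'enes (1959)].

On each cycle $C$, let $p_C$ and $q_C$ be the first plots of $W_1$ and $W_1'$. Starting from $p_C$ and following the new successors, we cross cuts with increasing numbers and arrive at $q_{\pi(C)}$. In the same way, $q_C$ leads to $p_{\pi(C)}$. Because the numbers increase, every plot leads to one of these marked plots. Hence the new cycles correspond to the cycles of $\pi^2$. As $m$ is odd, $\pi^2$ is an $m$-cycle, and the plots belonging to $P$ form a single cycle.
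\end{proof}

\begin{theorem}\label{thm1}
For every $D\ge1$ there is $t_0(D)$ such that the following hold for all $t\ge t_0(D)$ and all $n,k\ge1$.
\begin{itemize}
\item[(i)] $\Omega_{n,k,t}$ contains a uniform $D$-balanced design if and only if $t\mid k$ and $t(t-1)\mid nk$.
\item[(ii)] $\Omega_{n,k,t}$ contains a uniform strongly $D$-balanced design if and only if $t\mid k$, $k\ge2t$ and $t^2\mid nk$.
\item[(iii)] $\Omega_{n,t-1,t}$ contains a $D$-balanced design with distinct treatments in each block if and only if $t\mid n$.
\end{itemize}
\end{theorem}

\begin{proof}
The entries of $S_1$ sum to $nk$, and a uniform design with $k=t$ has no self-neighbors. So the conditions are necessary. For (iii), repeat the family of Proposition~\ref{prop2}(iii), with $u=t$.

For (i), put $u=t-1$, $c=k/t$ and $c_0=\gcd(c,u)$. Since $u\mid nc$, the number $n$ is a multiple of $u/c_0$. Apply Proposition~\ref{prop2}(i) with intervals of size $c_0$. Going $c/c_0$ times around each cycle gives $u/c_0$ blocks of size $k$, and copies of these give the design.

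For (ii), put $u=t$. If $c_0=\gcd(c,t)\ge2$, argue in the same way with Proposition~\ref{prop2}(ii). If $c_0=1$, then $t\mid n$, and it suffices to treat $n=t$. For $j=2,3$, apply Proposition~\ref{prop2}(ii) to a partition into intervals of size $j$ and at most two singletons. For $x\in P$, let $Z_x^{(j)}$ go $j/|P|$ times around $Z_P$. The $t$ cycles $Z_x^{(j)}$ form a uniform strongly $D$-balanced design of index $j$, and $Z_x^{(j)}$ contains $w_x$.

Write $c=2c'+3c''$ with $c',c''\ge0$. For each $x$, open $c'$ copies of $Z_x^{(2)}$ and $c''$ copies of $Z_x^{(3)}$ just after $w_x$, and concatenate them into one block. All pieces end in $w_x$, so the $D$ predecessors of every plot carry the same symbols as before. The resulting design is uniform and strongly $D$-balanced with index $c$.
\end{proof}

Together with Proposition~\ref{prop1}, this gives the following result.

\begin{corollary}\label{cor1}
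Let $\Sigma$ be of type-H and let $t$ be sufficiently large in terms of $h$. A design with $C_d^{(r)}=(nk/t)B_t$ for all $r$ exists if and only if $t\mid k$, $k\ge2t$ and $t^2\mid nk$. It is then universally optimal in $\Omega_{n,k,t}$ for the direct effect and for every neighbor effect. For $h=1$, it is also $\E_g$-optimal for the direct effect under the proportional model.
\end{corollary}

\begin{remark}
Parts (i) and (iii) give $t-1$ complete blocks, and $t$ blocks of size $t-1$, for all large $t$. For $h=1$, Theorem 7 of Bailey and Druilhet (2004) shows that these designs are universally optimal for total effects among designs without self-neighbors at distances one and two. By Proposition~\ref{prop1}(ii), the first series also has efficiency $1-O(t^{-2})$ for direct effects among all designs.
\end{remark}

\begin{remark}
Suppose that $\Sigma^{-1}$ is circulant and vanishes beyond circular distance $p$, as for circular autoregressive errors of order $p$. Then each block of the joint information matrix is a linear combination of $N_dN_d'$ and the $S_r$ with $|r|\le2h+p$. With $D=2h+p$, all these matrices are completely symmetric for the designs of Theorem~\ref{thm1}. So these designs are pseudo symmetric in the sense of Li, Zheng and Ai (2015).
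\end{remark}

\section{Exact designs for distances one and two}\label{sec5}

Call a single cycle on $t$ symbols \emph{Eulerian} if it is strongly $2$-balanced with index one. Its length is $t^2$, and the rule that sends two consecutive symbols to the next one is an Eulerian quasigroup. We use two results of Aldred et al.\ (2014).
\begin{itemize}
\item[(A1)] An Eulerian cycle exists for $5\le t<200$.
\item[(A2)] For every $v\ge10$, there is a single cycle on $v$ symbols that is $2$-balanced with index one.
\end{itemize}

\begin{lemma}\label{lem6}
Let $v\ge10$. On $v$ symbols, prescribe a sequence of four distinct symbols and a sequence of three distinct symbols, with at most one symbol in common. Then some cycle as in (A2) contains both sequences as runs.
\end{lemma}

\begin{proof}
In a cycle as in (A2), any three consecutive symbols are distinct. Some four consecutive symbols are distinct as well, since otherwise the cycle has period three. Fix such a run $W$. A symbol $z$ occupies a given position in exactly $v-1\ge9$ runs of length three, and every other symbol appears once in each of the other two positions of these runs. So at most eight of them contain a symbol of $W$ other than $z$. Take $z$ to be the appropriate symbol of $W$ if the prescribed sequences meet, and a symbol outside $W$ otherwise. Then relabel.
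\end{proof}

\begin{theorem}\label{thm2}
An Eulerian cycle, and hence an Eulerian quasigroup, exists for every order $t\ge5$.
\end{theorem}

\begin{proof}
We use induction on $t$. By (A1), let $t\ge200$. There is a prime $m\ge17$ with
\begin{equation}\label{range}
15m-55\le t\le m(m-1).
\end{equation}
For $t\le1000$, one of $17,19,23,37$ will do. For $t>1000$, take a prime between $\sqrt t+1$ and $2\sqrt t+2$.

Consider the points $\{1,\ldots,m-1\}\times\F_m$, arranged in $m-1$ columns, and the $m^2$ lines $L(\alpha,\beta)=\{(j,\alpha+\beta j)\}_j$ with intercept $\alpha\in\F_m$ and slope $\beta\in\F_m$. Two points in different columns lie on exactly one line.

For each column $i$, let $(j_0,j_1,j_2)$ be one of $(5,6,7)$ and $(8,9,10)$ that does not contain $i$. Take a line $L_i^2$ with intercept $i-1$ and slope $\beta_i$. Let $L_i^3$ be the line with intercept $i$ that meets $L_i^2$ in a point $y_i$ of column $j_0$. Let $p_i$ be the point of $L_i^3$ in column $j_1$, let $p_i'$ be the point of $L_i^2$ in column $j_2$, and let $L_i^1$ be the line through $p_i$ and $p_i'$. The three lines are distinct and meet pairwise outside column $i$. So $L_i^1,L_i^2,L_i^3$ meet column $i$ in three distinct points $x_i,a_i,a_i'$, respectively.

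The intercept of $L_i^1$ is $i$ plus a constant depending only on $(j_0,j_1,j_2)$. Hence any one intercept is shared by at most four of the $3(m-1)$ lines. Changing $\beta_i$ shifts the slopes of $L_i^1,L_i^2,L_i^3$ equally and keeps their intercepts. We can therefore choose the $\beta_i$ in turn, avoiding at most nine values each time, so that all $3(m-1)$ lines are different.

Keep all points of columns $1,\ldots,10$. In each other column $i$, keep between $5$ and $m$ points, including $x_i,a_i,a_i'$. By (\ref{range}), this can be done so that exactly $t$ points remain.

On each column $i$, put an Eulerian cycle, which exists by induction. On $v\ge5$ symbols, at most $3v<v^2$ runs of length three contain a repeated symbol. So we may assume that the cycle contains the run $(a_i,x_i,a_i')$.

On the remaining points of each line, put a cycle as in (A2) in which the points in columns $1,2,3,4$ form a run, in that order. By Lemma~\ref{lem6}, we may also require the cycles on $L_i^1,L_i^2,L_i^3$ to contain, respectively, the runs
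\begin{equation}\label{runs}
(p_i,x_i,p_i'),\qquad(a_i,y_i,p_i'),\qquad(p_i,y_i,a_i').
\end{equation}
The whole family is strongly $2$-balanced with index one. We join its cycles in two stages.

First, cut each line cycle in the middle of its prescribed run of four. Link the plot before the cut on $L(\alpha,\beta)$ to the plot after the cut on $L(\alpha,\beta+1)$. The only pairs affected are those between columns $(j,j')=(2,3)$ at distance one, and between columns $(1,3)$ and $(2,4)$ at distance two. In each case $(\alpha+\beta j,\alpha+(\beta+1)j')$ runs through $\F_m^2$, so the balance is preserved. As $m$ is prime, the lines with intercept $\alpha$ now form a single cycle $Z_\alpha$. Each run in (\ref{runs}) has two points in columns $5,\ldots,10$, so it was not cut.

The family now determines a permutation $\sigma$ of the $t^2$ ordered pairs, with $\sigma(x,y)=(y,z)$ for each run $(x,y,z)$, and its cycles are those of $\sigma$. For each $i$, replace the four runs
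\[
(a_i,x_i,a_i'),\quad(p_i,x_i,p_i'),\quad(a_i,y_i,p_i'),\quad(p_i,y_i,a_i')
\]
by
\[
(a_i,x_i,p_i'),\quad(p_i,x_i,a_i'),\quad(a_i,y_i,a_i'),\quad(p_i,y_i,p_i').
\]
The pairs at distances one and two are unchanged. The effect on $\sigma$ is to multiply it by the transposition of $(a_i,x_i)$ and $(p_i,x_i)$, and by the transposition of $(a_i,y_i)$ and $(p_i,y_i)$. The first links the cycle of column $i$ to one of the $Z_\alpha$. The second links $Z_{i-1}$ to $Z_i$.

These $2(m-1)$ transpositions are disjoint and form a spanning tree on the $2m-1$ cycles. Each of them therefore merges two cycles, and a single Eulerian cycle remains.
\end{proof}

Going $k/t^2$ times around an Eulerian cycle in every block gives a uniform strongly $2$-balanced design. Proposition~\ref{prop1} then yields the following.

\begin{corollary}
Let $h=1$, $t\ge5$ and $t^2\mid k$, and let $\Sigma$ be of type-H. For every $n$, there is an exact design that is universally optimal in $\Omega_{n,k,t}$ for the direct, left and right effects, and $\E_g$-optimal for the direct effect under the proportional model.
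\end{corollary}

\section{Examples}\label{sec6}

Let $\Sigma$ be of type-H throughout.

\emph{Case of $k=t$.} Li, Zheng and Ai (2015) use the four blocks of arithmetic progressions modulo $5$ as an exact pseudo symmetric design for $t=k=5$. Theorem~\ref{thm1}(i) supplies a design of the same kind, with $t-1$ blocks, for every large $t$. A type I orthogonal array would need at least $t$ times as many blocks. For $h=1$, the efficiency for direct effects is at least $1-2/\{(t-1)(t-2)\}$.

\emph{Case of $k=6t$.} For large $t$, Corollary~\ref{cor1} shows that full efficiency is attainable exactly when $n$ is a multiple of $t/\gcd(6,t)$. This condition is the same for every $h$.

\emph{Case of $n=1$ and $k=t^2$.} Take the prime $t=1009$, which lies beyond the computations of Aldred et al.\ (2014). In the proof of Theorem~\ref{thm2}, let $m=37$, and keep ten columns of $37$ points, fifteen of $25$ points and eleven of $24$ points. The ingredients are Eulerian cycles of orders $24$, $25$ and $37$, and cycles as in (A2) on at most $36$ symbols.

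\section{Discussions}\label{sec7}

We have shown that, for large $t$, there is no obstruction to neighbor balance in complete, extended complete or nearly complete blocks beyond the obvious ones. This determines when an exact design can estimate all effects of the interference model with full efficiency. For one block and distances one and two, the construction covers every $t\ge5$.

Several questions remain. The threshold $t_0(D)$ given by the proof is far too large for practical use, and a direct construction of the complete block series for $D=2$, in the manner of Section~\ref{sec5}, would be valuable. For $k<t-1$, a neighbor balanced design is also required to be a balanced incomplete block design, which our method does not provide. Finally, under the proportional model the A-, D- and T-optimal measures depend on $\lambda_1$ and $\lambda_2$, and can require many more self-neighbors than a strongly balanced design has. We do not determine exact optimal designs for these criteria, or for values of $n$ that fail the divisibility conditions.

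\section*{References}
\begingroup\small\parindent0pt\parskip3pt

Aharoni, R. and Berger, E. (2006). The intersection of a matroid and a simplicial complex. \emph{Trans. Amer. Math. Soc.} \textbf{358} 4895--4917.

Ai, M., Ge, G. and Chan, L. (2007). Circular neighbor-balanced designs universally optimal for total effects. \emph{Sci. China Ser. A} \textbf{50} 821--828.

Aldred, R. E. L., Bailey, R. A., McKay, B. D. and Wanless, I. M. (2014). Circular designs balanced for neighbours at distances one and two. \emph{Biometrika} \textbf{101} 943--956.

Aza\"{\i}s, J.-M., Bailey, R. A. and Monod, H. (1993). A catalogue of efficient neighbour-designs with border plots. \emph{Biometrics} \textbf{49} 1252--1261.

Bailey, R. A. and Druilhet, P. (2004). Optimality of neighbor-balanced designs for total effects. \emph{Ann. Statist.} \textbf{32} 1650--1661.

D\'enes, J. (1959). The representation of a permutation as the product of a minimal number of transpositions, and its connection with the theory of graphs. \emph{Publ. Math. Inst. Hungar. Acad. Sci.} \textbf{4} 63--71.

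Druilhet, P. (1999). Optimality of neighbour balanced designs. \emph{J. Statist. Plann. Inference} \textbf{81} 141--152.

Dukes, P. J. and Ling, A. C. H. (2014). Pairwise balanced designs with prescribed minimum dimension. \emph{Discrete Comput. Geom.} \textbf{51} 485--494.

Glock, S., Joos, F., Kim, J., K\"uhn, D. and Osthus, D. (2021). Resolution of the Oberwolfach problem. \emph{J. Eur. Math. Soc.} \textbf{23} 2511--2547.

Golomb, S. W. and Taylor, H. (1985). Tuscan squares: a new family of combinatorial designs. \emph{Ars Combin.} \textbf{20B} 115--132.

Haxell, P. E. (1995). A condition for matchability in hypergraphs. \emph{Graphs Combin.} \textbf{11} 245--248.

Keevash, P. and Staden, K. (2022). The generalised Oberwolfach problem. \emph{J. Combin. Theory Ser. B} \textbf{152} 281--318.

Kiefer, J. (1975). Construction and optimality of generalized Youden designs. In \emph{A Survey of Statistical Design and Linear Models} (J. N. Srivastava, ed.) 333--353. North-Holland, Amsterdam.

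Kong, X., Zhang, X. and Zheng, W. (2022). Optimal and efficient circular designs with neighboring effects. arXiv:2206.00521.

Kunert, J. and Martin, R. J. (2000). On the determination of optimal designs for an interference model. \emph{Ann. Statist.} \textbf{28} 1728--1742.

Kushner, H. B. (1997). Optimal repeated measurements designs: The linear optimality equations. \emph{Ann. Statist.} \textbf{25} 2328--2344.

Lamken, E. R. and Wilson, R. M. (2000). Decompositions of edge-colored complete graphs. \emph{J. Combin. Theory Ser. A} \textbf{89} 149--200.

Li, K., Zheng, W. and Ai, M. (2015). Optimal designs for the proportional interference model. \emph{Ann. Statist.} \textbf{43} 1596--1616.

Tillson, T. W. (1980). A Hamiltonian decomposition of $K^*_{2m}$, $2m\ge8$. \emph{J. Combin. Theory Ser. B} \textbf{29} 68--74.

Wilson, R. M. (1972). Cyclotomy and difference families in elementary abelian groups. \emph{J. Number Theory} \textbf{4} 17--47.

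Wilson, R. M. (1975). An existence theory for pairwise balanced designs, III: Proof of the existence conjectures. \emph{J. Combin. Theory Ser. A} \textbf{18} 71--79.

Zheng, W., Ai, M. and Li, K. (2017). Identification of universally optimal circular designs for the interference model. \emph{Ann. Statist.} \textbf{45} 1462--1487.

\endgroup
\end{document}
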